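\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{All local symmetries and conservation laws of the generalised Camassa-Holm-Novikov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we find all local symmetries and conservation laws, of any order, of the two-component Camassa-Holm-Novikov system of Catalano Ferraioli and Freire, which depends on a real parameter $b$. For $b\neq2$ the symmetry algebra is $3$-dimensional, and the only nontrivial conservation law occurs for $b=1$. For $b=2$, the Geng-Xue system, the algebra is spanned by $\mathfrak{sl}(2,\R)$, a scaling and two infinite commuting hierarchies. One hierarchy has a member of each order in $t$, and the other has a member of each order $N\geq2$ in $x$ that is not divisible by $3$. The generators other than the scaling yield all conservation laws. In particular, we prove the conjecture that the system is symmetry-integrable only for $b=2$.
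\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}, the Novikov equation \cite{Nov} and their relatives are not evolution equations, and this makes their higher symmetries hard to classify. Most results rely on perturbative tests \cite{MN,Nov}, which have been applied to scalar equations with homogeneous nonlinearities \cite{HHNW} and to some classes of two-component systems \cite{HNW,HNS}. Direct computation on the prolonged equation is also possible, and for the CH equation it reveals symmetries containing higher derivatives in $t$ as well as in $x$ \cite{GKKV}. It reaches, however, only finitely many orders.

Catalano Ferraioli and Freire \cite{CF} introduced the system
\begin{equation}\label{sys}
m_t+Am_x+Cm=0,\qquad n_t+Bn_x+En=0,\qquad m=u-u_{xx},\quad n=v-v_{xx},
\end{equation}
where $b\in\R$ and
\[
A=u^{b-1}v,\qquad B=uv^{b-1},\qquad C=(b+1)u_xv^{b-1},\qquad E=(b+1)v_xu^{b-1}.
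\]
For $u=v$ it gives the CH equation when $b=1$ and the Novikov equation when $b=2$. They computed its symmetries up to order $3$ and, for $b=1,2$, its conservation laws with first order characteristics. They found three higher symmetries for $b=2$ and none otherwise, and conjectured that (\ref{sys}) is symmetry-integrable only for $b=2$.

The case $b=2$ is the system of Geng and Xue \cite{GX}. It is known to have a zero-curvature representation (ZCR) and infinitely many conserved quantities \cite{GX}, and to be bi-Hamiltonian \cite{LL}. A reciprocal transformation relates it to a negative flow of the Boussinesq hierarchy \cite{LL2}, and the corresponding hierarchies are studied in \cite{KLOQ}. To our knowledge, neither its local symmetries nor its local conservation laws have been classified.

Here we solve both classification problems for every real $b$, allowing arbitrary order and explicit dependence on $x$ and $t$. The results are stated in Section \ref{res}. In Section \ref{tot} we study the kernel and the image of $D_x$ on (\ref{sys}). Section \ref{neq} treats the case $b\neq2$, and Section \ref{two} the case $b=2$. We close with a discussion in Section \ref{dis}.

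\section{Symmetries and conservation laws of system (\ref{sys})}\label{res}

As in \cite{GKKV}, we take as coordinates on the infinite prolongation of (\ref{sys})
\[
x,\ t,\qquad m_i=D_x^im,\ \ n_i=D_x^in,\qquad D_t^ju,\ D_t^ju_x,\ D_t^jv,\ D_t^jv_x\qquad(i,j\geq0).
\]
All functions are real analytic and depend on finitely many coordinates. We work near a generic point, shrink domains when convenient, and assume $u,v>0$ if $b$ is not an integer.

Let $\F_l$ be the set of functions involving only coordinates with $j\leq l$. Let $\G=\F_{-1}$ be the set of functions of $x,t,m_i,n_i$, and $\K$ the set of functions of $t$. The \emph{order} of an element of $\F_0$ is the largest $i$ such that it depends on $m_i$ or $n_i$. On functions of $(x,t)$, a prime means $\p_x$ and a dot means $\p_t$. We write $A_x=D_xA$, $C_x=D_xC$, and so on. The \emph{mirror} of a formula is obtained by exchanging $u$ and $v$.

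\subsection{Classical and higher symmetries}

Put $\X=D_t+AD_x$. A pair $Q=(\phi,\psi)$ is a symmetry if $\Li Q=(\Li_1Q,\Li_2Q)$ vanishes, where
\begin{equation}\label{lin}
\Li_1Q=\X\mu+C\mu+m_x(A_u\phi+A_v\psi)+m(C_{u_x}D_x\phi+C_v\psi),\qquad\mu=(1-D_x^2)\phi,
\end{equation}
and $\Li_2Q$ is its mirror, with $\nu=(1-D_x^2)\psi$. We denote by $Q(f)$ the action of the corresponding evolutionary field, and set $\{Q,R\}=Q(R)-R(Q)$. Let
\[
Z=(btu_t+u,\ btv_t+v),\qquad T_s=\left(su_x-\tfrac12s'u,\ sv_x-\tfrac12s'v\right),\quad s\in\mathcal S=\operatorname{span}\{1,e^{2x},e^{-2x}\}.
\]
By \cite[Theorem 1]{CF}, $Z$ is a symmetry for all $b$, and for $b=2$ the $T_s$ are symmetries. They span a copy of $\mathfrak{sl}(2,\R)$.

\begin{theorem}\label{T1}
For every real $b\neq2$, the algebra of all local symmetries of $(\ref{sys})$ is spanned by $(u_x,v_x)$, $(u_t,v_t)$ and $Z$.
\end{theorem}

\begin{theorem}\label{T2}
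For $b=2$, the algebra of all local symmetries of $(\ref{sys})$ has a basis consisting of $T_1$, $T_{e^{2x}}$, $T_{e^{-2x}}$, $Z$ and the following symmetries, which do not depend explicitly on $x$ or $t$:
\begin{enumerate}
\item polynomial symmetries $Q_k$, $k\geq0$, with $Q_0=(u,-v)$, $Q_1=(u_t,v_t)$ and
\[
Q_k-\left(D_t^ku,\ (-1)^{k+1}D_t^kv\right)\in\F_{k-1};
\]
\item symmetries $P_N\in\G$ of order $N-2$, for $N\geq2$ not divisible by $3$, starting with
\[
P_2=(m^{1/3}n^{-2/3},\ -m^{-2/3}n^{1/3}).
\]
\end{enumerate}
Apart from the brackets among the $T_s$, the only nonzero brackets of these generators are
\[
\{Z,Q_k\}=2kQ_k,\qquad\{Z,P_N\}=-\tfrac{2N}{3}P_N.
\]
\end{theorem}

The three higher symmetries found in \cite{CF} correspond to $P_2$, $Q_2$ and $Q_3$.

\begin{corollary}
System $(\ref{sys})$ has a higher symmetry if and only if $b=2$, and then it has infinitely many commuting ones. Hence the conjecture of \cite{CF} holds.
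\end{corollary}

\subsection{Conservation laws}

A conservation law is a form $\kappa\,dx+\sigma\,dt$ that is closed on solutions, taken modulo exact forms. Since (\ref{sys}) can be solved for $u_{xxx}$ and $v_{xxx}$, it is of Kovalevskaya type. Therefore a conservation law is determined by its characteristic $(p,q)$, restricted to solutions, and this pair solves the adjoint of the linearised system \cite[Sections 4.3, 5.3]{Ol}.

\begin{theorem}\label{T3}
For $b\neq1,2$ system $(\ref{sys})$ has no nontrivial conservation law. For $b=1$ the space of conservation laws is spanned by the one with density $m+n$. For $b=2$ the characteristics of conservation laws are exactly the pairs $(\psi,-\phi)$ with $(\phi,\psi)$ in the span of the $T_s$, $Q_k$ and $P_N$.
\end{theorem}

\section{The total derivative $D_x$ on system (\ref{sys})}\label{tot}

It is convenient to replace $u,u_x,v,v_x$ by the column
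\[
y=\tfrac12\left(e^{-x}(u+u_x),\ e^x(u-u_x),\ e^{-x}(v+v_x),\ e^x(v-v_x)\right)^T.
\]
With $\mm=(m,n)^T$, the system becomes
\[
D_xy=J\mm,\qquad D_t\mm=K(x,y,\mm,\mm_1),\qquad J^T=\frac12\begin{pmatrix}-e^{-x}&e^x&0&0\\0&0&-e^{-x}&e^x\end{pmatrix}.
\]
Put $y_j=D_t^jy$, $\p_j=\p/\p y_j$ and $W=JK_y$. For $j\geq1$ we have $D_xy_j\in\F_{j-1}$ and $\p_{j-1}D_xy_j=W$. Thus $D_x$ preserves each $\F_l$, and for $f\in\F_l$, $l\geq0$,
\begin{equation}\label{com}
\p_{l+1}D_tf=\p_lf,\qquad\p_lD_xf=D_x\p_lf,\qquad\p_{l-1}D_xf=D_x\p_{l-1}f+(\p_lf)W,
\end{equation}
where the last formula requires $l\geq1$.

\subsection{Triangular vector fields}

The next lemma is an analytic variant of Ostrowski's theorem on the independence of primitives. We shall apply it to two different vector fields.

\begin{lemma}\label{L1}
Let $z_0$ be a set of coordinates, let $z_1,z_2,\ldots\in\R^d$ be further coordinates, and let $\A_k$ be the functions of $z_0,\ldots,z_k$. Let $\Delta$ be a vector field, whose coefficients may also depend on parameters, such that
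\[
\Delta z_0,\ \Delta z_1\in\A_0,\qquad\Delta z_k-L_kz_{k-1}\in\A_{k-2}\quad(k\geq2),
\]
with matrices $L_k$ over $\A_0$. Suppose that $\K_0=\ker\Delta\cap\A_0$ is $\R$ or $\K$, and that for every nonzero row $c\in\K_0^d$:
\begin{enumerate}
\item[(a)] $c\,\Delta z_1\notin\Delta\A_0$;
\item[(b)] for each $k\geq2$, some entry of $cL_k$ is not in $\Delta\A_0+\K_0^d\,\Delta z_1$.
\end{enumerate}
Then $\ker\Delta=\K_0$, and $\Delta f\in\A_j$ implies $f\in\K_0^dz_{j+1}+\A_j$. If $\Delta f$ and all $\Delta z_k$ are polynomial in $z_1,z_2,\ldots$, then so is $f$.
\end{lemma}

\pf We prove the first two assertions for functions in $\A_k$, by induction on $k$. Note that $\p/\p z_k$ commutes with $\Delta$ on $\A_k$.

Let $c\in\K_0^d$ and $h\in\A_{k-1}$. We claim that $c=0$ if $\Delta(cz_k+h)$ vanishes (for $k=1$) or lies in $\A_{k-2}$ (for $k\geq2$). For $k=1$ this is (a). For $k\geq2$, differentiation gives $cL_k=-\Delta(\p h/\p z_{k-1})$. By induction the entries of $\p h/\p z_{k-1}$ lie in $\K_0^dz_1+\A_0$, so (b) gives $c=0$.

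Suppose that some first integral in $\A_k$ depends on $z_k$. Choose first integrals $g=(g^1,\ldots,g^r)$ in $\A_k$ with $\p g/\p z_k$ of rank $r$, and $r$ maximal. Use $g$ as coordinates in place of $r$ components of $z_k$. By maximality, any first integral in $\A_k$ is independent of the other components. By induction, it therefore restricts to an element of $\K_0$ on each level set of $g$. This applies to the entries of $\p g/\p z_k$. Hence a level set is given by $r$ equations $cz_k+h=0$, with $0\neq c\in\K_0^d$ and $h\in\A_{k-1}$. The function $\Delta(cz_k+h)$ vanishes on this set and does not depend on $z_k$. So it vanishes identically, contrary to the claim. Thus $\ker\Delta\cap\A_k=\K_0$.

If $f\in\A_k$ and $\Delta f\in\A_{k-1}$, the entries of $\p f/\p z_k$ are first integrals, so $f=cz_k+h$. If moreover $\Delta f\in\A_{k-2}$, the claim gives $c=0$. This completes the induction.

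Finally, let $f\in\A_k$ with $\Delta f$ polynomial. All sufficiently high $z_k$-derivatives of $f$ lie in $\K_0$, so $f$ is polynomial in $z_k$. Compare coefficients in $\Delta f$, starting from the highest powers of $z_k$. By induction on $k$, each coefficient of $f$ is polynomial. $\square$

\subsection{The matrix $W$}

Write $h\equiv0$ if $h\in D_x\F_0$. Let $\w\subset\mathfrak{gl}(4,\R)$ be the smallest subspace such that $W$ is congruent to a $\w$-valued function. Then $W\equiv\sum h_aw_a$, where the $w_a$ form a basis of $\w$ and the $h_a$ are linearly independent modulo $D_x\F_0$. They are also independent over $\K$, since $t$ is only a parameter for $D_x$.

We use the following test. Let
\begin{equation}\label{test}
h=\alpha_1m_x+\alpha_2n_x+\beta_1m+\beta_2n,
\end{equation}
where $\alpha_1,\alpha_2$ depend on $x,t,u,v$, while $\beta_1$ may also depend on $u_x$, and $\beta_2$ on $v_x$. If $h=D_xg$ with $g\in\F_0$, then $g=\alpha_1m+\alpha_2n+\hat g(x,t,u,v,u_x,v_x)$, where
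\begin{equation}\label{test2}
\hat g_{u_x}=D_x\alpha_1-\beta_1,\qquad\hat g_{v_x}=D_x\alpha_2-\beta_2,\qquad D_x\hat g|_{m=n=0}=0.
\end{equation}
In particular $\p_v\alpha_1=\p_u\alpha_2$.

\begin{lemma}\label{L2}
In terms of $2\times2$ blocks, the space $\w$ is as follows.
\begin{enumerate}
\item For $b\neq1,2$ it contains all matrices with four traceless blocks.
\item For $b=1$ it is spanned by $\diag(I,0)$, $\diag(0,I)$, $\left(\begin{smallmatrix}\mathsf e&-\mathsf e\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\-\mathsf e&\mathsf e\end{smallmatrix}\right)$, where $\mathsf e$ is either off-diagonal matrix unit.
\item For $b=2$ it consists of the matrices $\diag(cI+\mathsf a,\,cI-\mathsf a)$, with $c\in\R$ and $\mathsf a\in\mathfrak{sl}(2,\R)$.
\end{enumerate}
\end{lemma}

\pf With $\Sigma=\frac12\left(\begin{smallmatrix}-1&-e^{-2x}\\e^{2x}&1\end{smallmatrix}\right)$ and $\hat\Sigma=\frac12(\Sigma'-I)$, one has
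\[
-W=\begin{pmatrix}m_xA_u\Sigma+mC_{u_x}\hat\Sigma&(m_xA_v+mC_v)\Sigma\\(n_xB_u+nE_u)\Sigma&n_xB_v\Sigma+nE_{v_x}\hat\Sigma\end{pmatrix}.
\]

Let $b\neq1,2$, and let $\mathsf c$ be a constant matrix. Then $h=-\operatorname{tr}(\mathsf cW)$ has the form (\ref{test}), with
\[
\alpha_1=(b-1)s_1u^{b-2}v+s_2u^{b-1},\quad\alpha_2=s_3v^{b-1}+(b-1)s_4uv^{b-2},\quad\p_{u_x}\beta_1=(b^2-1)s_2v^{b-2}.
\]
Each $s_i\in\mathcal S$ is the trace of $\Sigma$ times a block of $\mathsf c$, and it vanishes only if that block is scalar. Suppose $h\equiv0$. The condition $\p_v\alpha_1=\p_u\alpha_2$ gives $s_1=s_4=0$. The function $\hat g$ is quadratic in $u_x,v_x$, and its coefficient of $u_x^2$ is $\frac12(b-1)s_2(u^{b-2}-(b+1)v^{b-2})$. The coefficient of $u_x^3$ in the last equation of (\ref{test2}) then gives $s_2=0$. Similarly $s_3=0$. So the annihilator of $\w$ contains only matrices with scalar blocks, which proves the first statement.

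For $b=1$,
\[
-W\equiv\begin{pmatrix}m(\Sigma'-I)&-m\Sigma'\\-n\Sigma'&n(\Sigma'-I)\end{pmatrix},
\]
and $m$, $n$, $e^{\pm2x}m$, $e^{\pm2x}n$ have linearly independent variational derivatives.

For $b=2$, put $\theta(\xi)=4\xi-\xi^3$. Then $um_x+3u_xm=\frac12\theta(D_x)u^2$ and $\theta(D_x)\Sigma=0$, so the off-diagonal blocks are exact. Integration by parts gives
\[
W\equiv\tfrac32mvI+\diag(\Theta,-\Theta),\qquad\Theta=m\left(v_x\Sigma-\tfrac12v\Sigma'\right).
\]
The variational derivatives in $u$ of $mv$, $\Theta_{11}$, $\Theta_{12}$ and $\Theta_{21}$ are linearly independent. $\square$

\begin{lemma}\label{L3}
For every $b$ the following statements hold.
\begin{enumerate}
\item $\ker D_x=\K$, and $D_xf\in\F_j$, $j\geq0$, implies $f\in\K^4y_{j+1}+\F_j$.
\item Let $h\in\F_0\cap\im D_x$ be a finite sum of terms homogeneous in $(u,v)$. Then its component of degree $b+1$ is congruent to $cJK$ for some $c\in\K^4$, and the other components are congruent to $0$.
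\item Let $F$ be a matrix over $\K$ with $[W,F]\in\im D_x$. Then $F=fI$ if $b\neq2$, and $F=\diag(fI,gI)$ if $b=2$, with $f,g\in\K$.
\item Let $b\neq2$, and let $G$ be a matrix over $\K$ with $GW-W^TG\in\im D_x$. Then $G=0$.
\end{enumerate}
\end{lemma}

\pf Apply Lemma \ref{L1} with $\Delta=D_x$, $\A_k=\F_k$, $\Delta z_1=JK$ and $L_k=W$. On $\F_0$ the field $D_x$ is the usual total derivative, so its kernel there is $\K$. By Lemma \ref{L2}, $cW\equiv0$ forces $c=0$. This gives (a), because $\p_0(cJK)=cW$. It also gives (b), because $W$ and $JK$ have the different degrees $b$ and $b+1$, and $D_x$ commutes with the scaling of $(u,v)$ on $\F_0$. This proves statement 1, and statement 2 follows by the same scaling.

Consequently, the hypotheses of statements 3 and 4 mean that $[w,F]=0$, respectively $Gw=w^TG$, for all $w\in\w$. Statement 3 is then read off from Lemma \ref{L2}.

In statement 4, let first $b\neq1$. The matrices $w=\diag(\mathsf a,\mathsf a)$, $\mathsf a\in\mathfrak{sl}(2,\R)$, lie in $\w$. For a commutator $w$ of two of them, the hypothesis gives both $Gw=w^TG$ and $Gw=-w^TG$. So $G$ annihilates all these matrices, and $G=0$. For $b=1$, the generator $\diag(I,0)$ gives $G=\diag(G_1,G_2)$. The generators involving $\mathsf e$ then give $G_1\mathsf e=G_2\mathsf e=0$, so $G=0$. $\square$

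\subsection{The leading term of a symmetry}

Given $Q=(\phi,\psi)$, let $\Phi$ be formed from $\phi,D_x\phi,\psi,D_x\psi$ as $y$ is formed from $u,u_x,v,v_x$. Let $M=(\mu,\nu)^T$. Then
\begin{equation}\label{lin2}
D_x\Phi=JM,\qquad\Li Q=D_tM-K_y\Phi-K_{\mm}M-K_{\mm_1}D_xM.
\end{equation}
The \emph{$t$-order} of $Q$ is the least $l\geq0$ with $\Phi\in\F_l$. The next lemma plays the role of the first integrability condition of the symmetry approach \cite{MSS}.

\begin{lemma}\label{L4}
Suppose that $\Phi\in\F_l$ and $R=\Li Q\in\F_l$, with $l\geq0$. Then $M\in\F_{l-1}$, and $F=\p_l\Phi$ depends only on $t$. If $l\geq1$, then also
\[
\p_{l-1}M=K_yF+\p_lR,\qquad[W,F]+J\p_lR\in\im D_x.
\]
\end{lemma}

\pf We use (\ref{com}). Applying $\p_{l+1}$ to the second equation in (\ref{lin2}) gives $\p_lM=0$. The first equation then gives $D_xF=0$. For $l\geq1$, applying $\p_l$ to the second equation gives the formula for $\p_{l-1}M$. Applying $\p_{l-1}$ to the first gives $D_x\p_{l-1}\Phi+FW=WF+J\p_lR$. $\square$

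\medskip
Suppose that a symmetry has $\Phi-fy_1\in\F_0$, with $f\in\K$. Then $\tilde Q=Q-f(u_t,v_t)$ satisfies $\Li\tilde Q=-\dot fK$. By Lemma \ref{L4} with $l=0$,
\begin{equation}\label{nf}
\tilde Q=(\Lambda_{11}u+\Lambda_{12}v+\phi_0,\ \Lambda_{21}u+\Lambda_{22}v+\psi_0),\qquad\phi_0,\psi_0\in\G.
\end{equation}
Here the $\Lambda_{ij}$ are first order operators in $D_x$ preserving $\mathcal V=\operatorname{span}_\K\{e^x,e^{-x}\}$. Such operators have the form $\Lambda_{ij}=s_{ij}D_x-\frac12s_{ij}'+g_{ij}$, with $s_{ij}\in\K\otimes\mathcal S$ and $g_{ij}\in\K$. They satisfy
\begin{equation}\label{int}
(1-D_x^2)\left(sD_x-\tfrac12s'+g\right)=\left(sD_x+\tfrac32s'+g\right)(1-D_x^2).
\end{equation}

\section{The case $b\neq2$}\label{neq}

Throughout this section $A\neq B$. We shall use the formulae
\begin{equation}\label{Xm}
\X m_i=Am_{i+1}-D_x^i(Am_x+Cm),\qquad\X n_i=An_{i+1}-D_x^i(Bn_x+En).
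\end{equation}
For $i\geq2$ the function $\X m_i$ has order $i$, and its derivative with respect to $m_i$ is $-(iA_x+C)$. For every $i$, the function $\X n_i$ contains the term $(A-B)n_{i+1}$.

\begin{lemma}\label{L5}
Let $b\neq2,-1$. If $a\in\G$ and $\X a=lA_xa$ with a constant $l\neq0$, then $a=0$.
\end{lemma}

\pf Otherwise $g=l^{-1}\ln|a|$ satisfies $\X g=A_x$. Suppose that $g$ depends on $m_j$ or $n_{j-3}$ for some $j\geq2$, and take the largest such $j$. Differentiating with respect to $n_{j-2}$, we get
\[
(A-B)g_{n_{j-3}}+(m_xA_v+mC_v)g_{m_j}=0,
\]
where the first term is absent for $j=2$. The two coefficients are linearly independent over $\G$, a contradiction.

So $g=g(x,t,m,m_x)$. The coefficient of $v_x$ in $\X g=A_x$ gives $-(m_xA_v+mC_v)g_{m_x}=A_v$. Since $C_v=(b^2-1)u_xv^{b-2}$, we get $g_{m_x}=-1/m_x$ and $b=1$. But for $b=1$ the coefficient of $u$ gives $2mg_{m_x}=0$. $\square$

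\subsection{Proof of Theorem \ref{T1}}

\emph{Step 1: the $t$-order is at most $1$.} Let $Q$ be a symmetry of $t$-order $k\geq1$. By Lemmas \ref{L3} and \ref{L4}, $\p_k\Phi=fI$ with $0\neq f\in\K$. Suppose $k\geq2$. By the chain rule for $D_t^kK$, the function $R=\Li(fD_t^ku,fD_t^kv)$ lies in $\F_{k-1}$, and
\[
\p_{k-1}R=\dot fK_y+kfD_tK_y.
\]
Lemma \ref{L4}, applied to $Q-f(D_t^ku,D_t^kv)$, gives a matrix $\tilde F$ over $\K$ with
\begin{equation}\label{sec}
kfD_tW+\dot fW-[W,\tilde F]\in\im D_x.
\end{equation}

Let $b\neq1$ and $h=W_{11}$. By Lemma \ref{L3}, the corresponding entry of (\ref{sec}) equals $D_x(cy_2+g)$, with $c\in\K^4$ and $g\in\F_1$. Applying $\p_1$, we get $kf\p_0h-cW\in\im D_x$. Since $\p_0h$ has degree $b-1$, it follows that $\p_0h\equiv0$. But $\p h/\p y^1$ has the form (\ref{test}) with
\[
\alpha_1=\tfrac12(b-1)(b-2)e^xu^{b-3}v,\qquad\alpha_2=0.
\]
This contradicts $\p_v\alpha_1=\p_u\alpha_2$.

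For $b=1$ we use the entry $W_{21}=-e^{2x}m$. By Lemma \ref{L3}, the quadratic part of this entry of (\ref{sec}) gives $(kfe^{2x}+\alpha)m_t+\beta n_t\equiv0$ for some $\alpha,\beta\in\mathcal V$. The terms not involving $v$ give $(kfe^{2x}+\alpha)u_xm\equiv0$. The coefficient of $u_x^2$ in (\ref{test2}) now gives $(kfe^{2x}+\alpha)'=0$, so $f=0$, a contradiction.

Hence $Q=f(u_t,v_t)+\tilde Q$, with $\tilde Q$ as in (\ref{nf}) and
\begin{equation}\label{inh}
\Li_1\tilde Q=\dot f(Am_x+Cm).
\end{equation}

\emph{Step 2: $\phi_0$ and $\psi_0$ depend only on $x$ and $t$.} Otherwise the momenta $(\tilde\mu,\tilde\nu)\in\G$ of $\tilde Q$ have order $N\geq2$, whereas $\tilde Q$ has order $N-2$. Put $a=\tilde\mu_{m_N}$. Differentiating (\ref{inh}) with respect to $n_{N+1}$ and $m_N$ gives
\[
\tilde\mu_{n_N}=0,\qquad\X a=NA_xa.
\]
For $b\neq-1$, Lemma \ref{L5} gives $a=0$. For $b=-1$ we have $C=E=0$, $A=u^{-2}v$ and $B=uv^{-2}$. The coefficient of $u_x^N$ in (\ref{inh}) is then $-am_x\p_u^NA$, so again $a=0$. The mirror argument applies to $\tilde\nu$, and this contradicts the definition of $N$.

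\emph{Step 3.} By (\ref{int}), the coefficients of $n_{xx}$ and then of $n_x$ in (\ref{inh}) give $s_{12}=g_{12}=0$. Likewise $\Lambda_{21}=0$. The coefficient of $m_x$ gives
\begin{multline}\label{mx}
\dot s_{11}+(s_{22}-s_{11})A_vv_x+A_u\phi_0+A_v\psi_0\\
+A\left[s_{11}'+(b-1)\left(g_{11}-\tfrac12s_{11}'\right)+g_{22}-\tfrac12s_{22}'-\dot f\right]=0.
\end{multline}
Thus $s_{11}=s_{22}=s$, and the coefficient of $u^{b-1}v$ gives $(1-b/2)s'+(b-1)g_{11}+g_{22}=\dot f$. As $s'$ is a combination of $e^{\pm2x}$, this equation and its mirror give
\[
s'=0,\qquad g_{11}=g_{22}=g,\qquad\dot f=bg.
\]
What remains of (\ref{mx}) is $\dot s+(b-1)u^{b-2}v\phi_0+u^{b-1}\psi_0=0$.

If $b\neq1$, then $\dot s=\phi_0=\psi_0=0$, and $\Li_1Q=\dot gm$. If $b=1$, then $\phi_0=\psi_0=-\dot s$, and $\Li_1Q=\dot gm-\ddot s-2u_x\dot s$. In both cases $s$ and $g$ are constant and $\phi_0=\psi_0=0$. So $Q$ is a constant combination of $(u_x,v_x)$, $(u_t,v_t)$ and $Z$. $\square$

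\subsection{Proof of Theorem \ref{T3} for $b\neq2$}

We find all solutions $(p,q)$ of the adjoint system, which consists of
\begin{equation}\label{adj}
(1-D_x^2)Y_1+m_xA_up-D_x(mC_{u_x}p)+(n_xB_u+nE_u)q=0,\qquad Y_1=-\X p+(C-A_x)p,
\end{equation}
and its mirror. In first order form, it says that there is a column $\Pi$ with
\[
J^T\Pi=(Y_1,Y_2)^T,\qquad D_x\Pi=-K_y^T(p,q)^T.
\]

\emph{Step 1: derivatives in $t$.} Let $p,q\in\F_k$, with $k\geq0$. Then $\Pi\in\F_{k+1}$. By (\ref{com}), $G=\p_{k+1}\Pi$ depends only on $t$, and $\p_k(p,q)^T=-J^TG$. If $k\geq1$, we also get $D_x\p_k\Pi+GW=W^TG$, so $G=0$ by Lemma \ref{L3}.

Hence we may take $k=0$. Then $(p,q)$ has the form of the right hand side of (\ref{nf}), with terms $p_0,q_0\in\G$ in place of $\phi_0,\psi_0$. Put
\[
Y=Y_1+D_t(p-p_0)=-AD_x(p-p_0)-\X p_0+(C-A_x)p\in\F_0.
\]
Equation (\ref{adj}) becomes
\begin{equation}\label{adj2}
(1-D_x^2)Y=D_t(1-D_x^2)(p-p_0)-m_xA_up+D_x(mC_{u_x}p)-(n_xB_u+nE_u)q.
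\end{equation}
Let $N$ be the order of $(p_0,q_0)$. By (\ref{int}), the right hand side has order at most $\max(N+1,2)$. So $Y$ has order at most $\max(N-1,0)$.

\emph{Step 2: $N\leq1$.} Suppose $N\geq2$, and put $a=\p p_0/\p m_N$. The conditions $Y_{n_{N+1}}=Y_{m_N}=0$ give
\[
\p p_0/\p n_N=0,\qquad\X(m^2a)=(N-1)A_xm^2a.
\]
For $b\neq-1$, Lemma \ref{L5} gives $a=0$. For $b=-1$ the coefficient of $u_x^N$ in $Y$ is $am_x\p_u^NA$, with the additional term $-s_{11}A_u$ if $N=2$. If $a\neq0$, the left hand side of (\ref{adj2}) therefore has degree $N+2$ in $u_x$, whereas the right hand side has degree at most $1$. So $a=0$ in all cases. Together with the mirror argument, this contradicts $N\geq2$.

\emph{Step 3: $p_0$ and $q_0$ depend only on $x$ and $t$.} Now $Y$ has order at most $0$, so $p_0=p_0(x,t,m,m_x)$. The coefficient of $n_{xx}$ in (\ref{adj2}) gives $s_{12}=0$. Put $Y_0=-\X p_0+(C-A_x)p_0$. The condition $Y_{m_x}=0$ and the coefficient of $m_{xx}$ in (\ref{adj2}) give
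\begin{equation}\label{Y0}
\p_{m_x}Y_0=0,\qquad\p_mY_0=-mC_{u_x}\p_{m_x}p_0.
\end{equation}
Thus the coefficient of $v_x$ in $Y_0$, which is $A_v(m_x\p_{m_x}p_0-p_0)+mC_v\p_{m_x}p_0$, is independent of $m$ and $m_x$. Taking its part free of $u_x$, we obtain $p_0=a(x,t,m)m_x+h_1(x,t)$.

Equations (\ref{Y0}) now read
\[
C(ma_m+2a)=a_t+Aa_x,\qquad C_x(ma_m+a)=0.
\]
For $b\neq-1$ they give $a=0$. For $b=-1$ the coefficient of $m_x^2$ in (\ref{adj2}) gives $aA_u=0$. So $p_0=h_1(x,t)$. Likewise $q_0=h_2(x,t)$ and $s_{21}=0$.

\emph{Step 4.} The coefficient of $n_x$ in (\ref{adj2}) gives $A_vp-B_uq=g_{12}(B-A)$. This relation and its mirror imply $g_{12}=g_{21}=g$, $s_{11}=s_{22}=0$ and
\[
u^{b-1}(h_1+g_{11}u+2gv)=v^{b-1}(h_2+g_{22}v+2gu).
\]
For $b\neq0,1$ the six monomials are distinct, so $p=q=0$.

For $b=0$ we get $(p,q)=g_{11}(u,v)$ and $Y=g_{11}(uu_x/v-v_x)$. The coefficient of $u_xv_x^2$ in (\ref{adj2}) gives $g_{11}=0$.

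For $b=1$ we get $p=h_1+g(2u+v)$ and $q=h_1+g(u+2v)$. Consider the terms of (\ref{adj2}) that do not involve $v$. The quadratic ones give $12g\,u_xu_{xx}=0$. The linear ones then give $h_1'=0$, and the remaining ones give $\dot h_1=0$. So $(p,q)$ is a constant multiple of $(1,1)$. This is the characteristic of the conservation law, already found in \cite{CF},
\[
D_t(m+n)+D_x\left(u^2-u_x^2+v^2-v_x^2+uv+u_xv_x-uv_{xx}-vu_{xx}\right)=0.\qquad\square
\]

\section{The case $b=2$}\label{two}

Here $A=B=uv$. With $\theta(\xi)=4\xi-\xi^3$ as before, the system reads
\begin{equation}\label{GX}
m_t+\tfrac12v\,\theta(D_x)u^2=0,\qquad n_t+\tfrac12u\,\theta(D_x)v^2=0.
\end{equation}
It is invariant under $(u,v,t)\mapsto(c_1u,c_2v,t/(c_1c_2))$, so we may assume $m,n>0$. We put $\rho=(mn)^{1/3}$ and assign the degrees
\[
\deg m_i=\deg n_i=1,\qquad\deg y_j=2j+1,\qquad\deg x=\deg t=0.
\]
Then $D_x$ preserves the degree, and $D_t$ raises the degree of a polynomial by at most $2$.

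\subsection{Leading terms in $t$}

\begin{proposition}\label{P1}
A symmetry of $t$-order $k\geq1$ has $\p_k\Phi=f(t)I_k$, where $I_k=\diag(I,(-1)^{k+1}I)$.
\end{proposition}

\pf By Lemmas \ref{L3} and \ref{L4}, $\p_k\Phi=\diag(fI,gI)$. In this proof, polynomials are taken in all $y_j,m_i,n_i$, with coefficients depending on $x,t$. If $D_xh$ is a polynomial of degree at most $d\geq0$, then so is $h$. Indeed, polynomiality is classical for $h\in\F_0$, and it extends to each $\F_l$ by the last step of the proof of Lemma \ref{L1}. The bound on the degree follows from $\ker D_x=\K$.

We claim that $\p_jM$ and $\p_j\Phi$ are polynomials of degree at most $2(k-j)$ for $0\leq j\leq k$. This follows by descending induction on $j$. Applying $\p_{j+1}$ to $\Li Q=0$ expresses $\p_jM$ through derivatives with higher indices. Then one uses
\[
D_x\p_j\Phi=J\p_jM-\sum_{i>j}(\p_i\Phi)\,\p_jD_xy_i.
\]
Hence, modulo $\G$, both $\Phi$ and $M$ are polynomials of degree at most $2k+1$ in which every monomial contains some $y_j$. The parts in $\G$ contribute to (\ref{lin2}) only terms in $\F_0$.

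Let $c_i$ be the coefficient of $y^1_iy^4_{k-1-i}m_x$ in $\mu$, and put $c_{-1}=c_k=0$. Consider the monomials $y_i^1y_{k-i}^4m_x$, $0\leq i\leq k$, in $\Li_1Q$. They have three factors and degree $2k+3$, and they do not lie in $\F_0$. So they arise only from $\sum_j(\p_j\mu)y_{j+1}$ and from $m_x(v\phi+u\psi)$. Their coefficients give
\[
c_{i-1}+c_i+\delta_{ik}f+\delta_{i0}g=0,\qquad0\leq i\leq k.
\]
The alternating sum of these equations is $g+(-1)^kf=0$. $\square$

\subsection{Leading terms in $x$}

Let $\mathcal Q\subset\G$ consist of the polynomials in $m_i,n_i$, $i\geq1$, with coefficients depending on $x,t,m,n$.

\begin{lemma}\label{L6}
Let $f\in\G$. If $\X f=0$, then $f$ is constant. If $\X f$ is polynomial in $m_i,n_i$, $i\geq1$, then $f\in\mathcal Q$.
\end{lemma}

\pf Apply Lemma \ref{L1} to $\Delta=\X$, with $z_0=(x,t,m,n)$, $z_k=\rho^{-k}D_x^k(\ln m,\ln n)^T$ and parameters $u,u_x,v,v_x$. Put $H=uv+u_xv_x$. Then $\X\rho=-A_x\rho$, and
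\begin{gather*}
\X z_0=(uv,\,1,\,-3u_xvm,\,-3uv_xn),\qquad\X z_1=3\rho^{-1}(mv-H,\ nu-H)^T,\\
\rho L_k=\diag(3mv,3nu)-\tbinom k2(2H-mv-nu)I.
\end{gather*}
The six functions $1$, $uv$, $u_xv$, $uv_x$, $mv-H$, $nu-H$ are linearly independent over $\G$. Their span contains $2H-mv-nu$, but it contains neither $mv$ nor $nu$. This gives all the hypotheses, with $\K_0=\R$. $\square$

\medskip
For a pair in $\G$ of order $N-2\geq0$, we define the \emph{leading matrix}
\[
\Gamma=\rho^N\begin{pmatrix}\mu_{m_N}&(n/m)\mu_{n_N}\\(m/n)\nu_{m_N}&\nu_{n_N}\end{pmatrix}\neq0.
\]

\begin{proposition}\label{P2}
Every symmetry of $t$-order at most $1$ is a constant combination of the $T_s$, $Z$, $Q_0$, $Q_1$ and a symmetry in $\G$. A nonzero symmetry in $\G$ is independent of $x$ and $t$, and it has order $N-2$ with $N\geq2$ not divisible by $3$. Its leading matrix is a constant multiple of $I$ for odd $N$, and of $\left(\begin{smallmatrix}1&-2\\2&-1\end{smallmatrix}\right)$ for even $N$.
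\end{proposition}

\pf \emph{Step 1: dependence on $x$.} By Proposition \ref{P1}, formulae (\ref{nf}) and (\ref{inh}) apply. Let $(\mu_0,\nu_0)$ be the momenta of $(\phi_0,\psi_0)$. Equation (\ref{inh}) is a polynomial of degree $2$ in $y$. Its quadratic part is obtained by putting $u=\alpha$, $v=\beta$ with $\alpha,\beta\in\operatorname{span}\{e^{\pm x}\}$ in the quadratic terms. On $\G$, this replaces $D_t$ by the evolutionary field
\[
\mathcal Y:\quad m\mapsto-\alpha\beta m_x-3\alpha'\beta m,\qquad n\mapsto-\alpha\beta n_x-3\alpha\beta'n.
\]
The pair $(\phi_0,\psi_0)$ contributes $\mathcal Y\mu_0+\alpha\beta D_x\mu_0+3\alpha'\beta\mu_0$. By (\ref{int}), this has the form $(1-D_x^2)\chi$ with $\chi\in\G$. So it either has order at least $2$ or depends only on $x,t$. The other contributions form a linear homogeneous expression in $m,n,m_x,n_x$. Hence the two parts vanish separately.

Adding the first part for $(\alpha,\beta)=(e^x,e^{-x})$ and for $(e^{-x},e^x)$, we get $\p_x\mu_0=0$. Likewise $\p_x\nu_0=0$. In the second part, the coefficients of $n_x$ and then of $n$ give
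\[
s_{12}(2u_xv-4uv_x)+s_{12}'uv=0,\qquad g_{12}(u_xv-uv_x)=0.
\]
So $\Lambda_{12}=0$, and likewise $\Lambda_{21}=0$. The coefficient of $m_x$ is the quadratic part of (\ref{mx}). It gives $s_{11}=s_{22}=s$ and $g_{11}+g_{22}=\dot f$. Thus
\begin{gather}
Q=fQ_1+T_s+(g_{11}u,g_{22}v)+(\phi_0,\psi_0),\nonumber\\
\Li_1(\phi_0,\psi_0)=-\dot sm_x-\left(\tfrac32\dot s'+\dot g_{11}\right)m.\label{rem}
\end{gather}
Differentiate (\ref{rem}) with respect to the explicit $x$, keeping $u,u_x,v,v_x$ fixed. The left hand side becomes
\[
m_x(v\,\p_x\phi_0+u\,\p_x\psi_0)+3m(vD_x\p_x\phi_0+u_x\p_x\psi_0),
\]
and the right hand side is free of $y$. Hence $\p_x\phi_0=\p_x\psi_0=0$ and $\dot s'=0$. After subtracting a symmetry $T_{s_0}$ with $s_0\in\mathcal S$, we may assume $s\in\K$.

\emph{Step 2: polynomiality.} Suppose that $(\phi_0,\psi_0)$ has order $N-2\geq0$. For $2\leq j\leq N$, differentiate (\ref{rem}) and its mirror with respect to $m_j$ and $n_j$. This gives formulae for $\X$ applied to
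\[
\rho^j\p_{m_j}\mu_0,\qquad\rho^j(n/m)\p_{n_j}\mu_0,
\]
and to their mirrors. The right hand sides are linear differential expressions whose coefficients are polynomial in $m_i,n_i$, $i\geq1$. They involve only the derivatives of $\mu_0,\nu_0$ with indices greater than $j$, and those of $\phi_0,\psi_0$ with indices at least $j-1$. The latter are expressed through the former by the recursion
\begin{equation}\label{rec}
\p_{m_i}\phi_0=-\p_{m_{i+2}}\mu_0+(1-D_x^2)\p_{m_{i+2}}\phi_0-2D_x\p_{m_{i+1}}\phi_0,
\end{equation}
and its analogues for $n_i$ and $\psi_0$.

For $j=N$ the right hand sides vanish, so $\Gamma$ is constant by Lemma \ref{L6}. By the same lemma and descending induction, all derivatives of $\mu_0,\nu_0$ with indices $j\geq2$ lie in $\mathcal Q$. Then (\ref{rec}) gives $\phi_0,\psi_0\in\mathcal Q$. After a rescaling, $Q$ is therefore analytic near the constant solution $u=v=1$.

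\emph{Step 3: dependence on $t$.} Put $\omega(\xi)=-\theta(\xi)/(1-\xi^2)$. For generic $\xi_1,\xi_2$, set $\xi=\xi_1+\xi_2$ and $\mathsf E_i=e^{\xi_ix+\omega(\xi_i)t}$. Modulo $\varepsilon_1^2$ and $\varepsilon_2^2$, system (\ref{GX}) has the solutions
\[
(u,v)=(1,1)+\varepsilon_1a_1\mathsf E_1+\varepsilon_2a_2\mathsf E_2-\varepsilon_1\varepsilon_2\,\delta^{-1}\tau(a_1,a_2)\mathsf E_1\mathsf E_2.
\]
Here the vectors $a_i=(a_i^u,a_i^v)$ are arbitrary, and
\begin{gather*}
\delta=(1-\xi^2)\left(\omega(\xi_1)+\omega(\xi_2)-\omega(\xi)\right)=\frac{3\xi\xi_1\xi_2(3-\xi_1^2-\xi_1\xi_2-\xi_2^2)}{(1-\xi_1^2)(1-\xi_2^2)},\\
\tau^u(a_1,a_2)=\theta(\xi)a_1^ua_2^u+\theta(\xi_1)a_1^ua_2^v+\theta(\xi_2)a_1^va_2^u,
\end{gather*}
with $\tau^v$ the mirror of $\tau^u$. On these solutions,
\[
Q=(\phi_*,\psi_*)+\varepsilon_1\Omega(t,\xi_1)a_1\mathsf E_1+\cdots,\qquad\Omega=(f\omega+s\xi)I+\diag(g_{11},g_{22})+(1-\xi^2)\Omega_0.
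\]
The matrix $\Omega_0$ comes from $(\phi_0,\psi_0)$. It is polynomial in $\xi$, with leading term $-\Gamma\xi^{N-2}$. At orders $1$ and $\varepsilon_1$, the linearised system gives
\[
\dot\phi_*=\dot\psi_*=0,\qquad\p_t\Omega=(\phi_*+\psi_*)\,\omega I.
\]
The poles at $\xi=\pm1$ give $\dot f=\phi_*+\psi_*$. The values of the remaining terms at $\xi=\pm1$ give $\dot s=\dot g_{11}=\dot g_{22}=0$, and then $\p_t\Omega_0=0$. This proves the first assertion.

A symmetry in $\G$ that depends only on $t$ is zero, as the coefficients of $u$ and $v$ in (\ref{lin}) show. So a nonzero symmetry in $\G$ has $\Gamma\neq0$, and hence $\Omega_0\neq0$. Its explicit $t$-derivative is a symmetry in $\G$ with $\Omega_0=0$, and therefore vanishes.

\emph{Step 4: the leading matrix.} We use the three-wave argument of Zakharov and Schulman \cite{ZS}. Let $Q\in\G$. Then $f=0$, so $\phi_*+\psi_*=0$, and $Q-\phi_*Q_0$ vanishes at $u=v=1$. Its matrix $\Omega$ is polynomial, with leading term $\Gamma\xi^N$. At order $\varepsilon_1\varepsilon_2$, the linearised system says that
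\[
\Omega(\xi)\tau(a_1,a_2)-\tau(\Omega(\xi_1)a_1,a_2)-\tau(a_1,\Omega(\xi_2)a_2)
\]
is $\delta$ times a polynomial in $\xi_1,\xi_2$, namely the quadratic Taylor coefficient of $Q$. So this expression vanishes on the complex conic $\xi_1^2+\xi_1\xi_2+\xi_2^2=3$.

Let $\xi\to\infty$ on the conic, with $\xi_1/\xi\to\zeta=e^{i\pi/3}$ and $\xi_2/\xi\to\zeta^{-1}$. Then $-\xi^{-3}\tau$ tends to the commutative product
\[
a_1*a_2=(a_1^ua_2^u-a_1^ua_2^v-a_1^va_2^u,\ \ a_1^va_2^v-a_1^ua_2^v-a_1^va_2^u),
\]
and we obtain
\[
\Gamma(a_1*a_2)=\zeta^N(\Gamma a_1)*a_2+\zeta^{-N}a_1*(\Gamma a_2).
\]
The vectors $e_\pm=(1,\zeta^{\pm1})$ satisfy $e_+*e_-=0$ and $e_\pm*e_\pm=\mp i\sqrt3\,e_\mp$. The pair $(e_+,e_-)$ shows that $\Gamma e_\pm=\gamma_\pm e_\pm$ for some numbers $\gamma_\pm$. The pairs $(e_\pm,e_\pm)$ give
\[
\gamma_\mp=2\cos(N\pi/3)\,\gamma_\pm.
\]
If $3$ divides $N$, this forces $\Gamma=0$, which is excluded. Otherwise $\gamma_+=\gamma_-$ for odd $N$ and $\gamma_+=-\gamma_-$ for even $N$. These are the two matrices in the statement. $\square$

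\subsection{Two hierarchies from the ZCR}

The left hand sides of (\ref{GX}) are $\delta L/\delta v$ and $-\delta L/\delta u$, where
\[
L=vm_t+\tfrac14v^2\,\theta(D_x)u^2.
\]
This is a Lagrangian version of the Hamiltonian form in \cite{GX}. By Noether's theorem, $(p,q)$ is the characteristic of a conservation law exactly when $(-q,p)$ is a variational symmetry. Moreover, a variational symmetry $R$ maps the conservation law of $\tilde R$ to that of $\{R,\tilde R\}$ \cite[Section 5.3]{Ol}.

System (\ref{GX}) has the ZCR $D_tU-D_xV+[U,V]=0$ of \cite{GX}, with
\[
U=\begin{pmatrix}0&\lambda m&1\\0&0&\lambda n\\1&0&0\end{pmatrix},\quad
V=\begin{pmatrix}-u_xv&\lambda^{-1}u_x-\lambda uvm&u_xv_x\\\lambda^{-1}v&-\lambda^{-2}+u_xv-uv_x&-\lambda uvn-\lambda^{-1}v_x\\-uv&\lambda^{-1}u&uv_x\end{pmatrix}.
\]
Conserved densities were obtained from it in \cite{GX} by Riccati expansion. We need local expansions at both $\lambda=0$ and $\lambda=\infty$, and we must know which coefficients are nontrivial.

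For a column $\Psi$ and scalars $\kappa,\sigma$, put
\[
r=(D_x-U+\kappa)\Psi,\qquad\tilde r=(D_t-V+\sigma)\Psi,\qquad\vartheta=D_t\kappa-D_x\sigma.
\]
The ZCR gives
\begin{equation}\label{res2}
(D_t-V+\sigma)r-(D_x-U+\kappa)\tilde r=\vartheta\Psi.
\end{equation}

At $\lambda=0$, take $\Psi=(\Psi_1,1,\Psi_3)^T$, $\kappa=\lambda n\Psi_3$ and $\sigma=(V\Psi)_2$, so that $r_2=\tilde r_2=0$. With $\Psi_1,\Psi_3=O(\lambda)$, we have $\sigma=-\lambda^{-2}+O(1)$. Hence $\tilde r=0$ determines $\Psi_1=-\lambda u_x+\cdots$ and $\Psi_3=-\lambda u+\cdots$ recursively, as odd formal series with polynomial coefficients. The second component of (\ref{res2}) gives $\vartheta=O(\lambda^{-1}r)$, and the other two give $\lambda^{-2}r=O(r)$. So $r=0$ and $\vartheta=0$. We obtain polynomial conserved densities $h_j$ of degree $2j$, defined by $\kappa=\sum_{j\geq1}h_j\lambda^{2j}$.

At $\lambda=\infty$, put $\lambda^2=\eta^3$. Take $\Psi=(\kappa,(D_x\kappa+\kappa^2-1)/(\lambda m),1)^T$ and $\sigma=(V\Psi)_3$, so that $\tilde r_3=0$. The equation $r=0$ reduces to
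\[
(D_x+\kappa-m_x/m)(D_x\kappa+\kappa^2-1)=\eta^3mn.
\]
It is solved recursively by $\kappa=\sum_{l\geq-1}\kappa_l\eta^{-l}$, where $\kappa_{-1}=\rho$ and $\kappa_l\in\mathcal Q$ has degree $-2l/3$. Now (\ref{res2}) gives
\[
\vartheta=\tilde r_1,\qquad\lambda m\tilde r_2=(D_x+2\kappa)\tilde r_1,\qquad(D_x+\kappa)\tilde r_2+\Psi_2\tilde r_1=0.
\]
Eliminating $\tilde r_2$, we get an equation with leading term $3\eta^2\rho^2\tilde r_1/m$. So $\tilde r=0$ and $\vartheta=0$, and the $\kappa_l$ are conserved densities.

Call a function \emph{neutral} if it has no explicit dependence on $x,t$ and is annihilated by $Q_0$. The $h_j$ and $\kappa_l$ are neutral. Neutral functions are constant on the exact solutions
\begin{equation}\label{tw}
u=u_*e^{\gamma(x-4u_*v_*t)},\qquad v=v_*e^{-\gamma(x-4u_*v_*t)},\qquad u_*,v_*>0,\quad0<\gamma<1.
\end{equation}

\begin{lemma}\label{L7}
Let $h$ be neutral and homogeneous of degree $d\neq0$. If $h\in\im D_x$ near a point of a solution $(\ref{tw})$, then $h$ vanishes on that solution. The densities $h_j$, $j\geq1$, and $\kappa_l$, with $l$ not divisible by $3$, do not vanish on the generic solution $(\ref{tw})$.
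\end{lemma}

\pf Let $h=D_xf$. Since $\ker D_x=\K$, we may take $f$ homogeneous of degree $d$. Then $\p_xf$ and $Q_0(f)$ are elements of $\K$ of degree $d$, so they vanish. On (\ref{tw}) we have $D_xf=\p_xf+\gamma Q_0(f)=0$.

On (\ref{tw}) the two series $\kappa$ satisfy, respectively,
\[
\kappa\left((\kappa+\gamma)^2-1\right)=\lambda^2mn,\qquad(\kappa-\gamma)(\kappa^2-1)=\eta^3mn.
\]
By Lagrange inversion,
\[
h_j=\frac{(mn)^j}{j!}\,\p_\gamma^{j-1}(\gamma^2-1)^{-j}.
\]
For $l\geq1$, the same method shows that $\rho^l\kappa_l$ is a polynomial in $\gamma$ whose coefficient of $\gamma^{l+1}$ is $\frac{(-1)^l}{l}\binom{l/3}{l+1}$. This is nonzero when $3$ does not divide $l$. Finally, $\kappa_{-1}=\rho\neq0$. $\square$

\medskip
Thus these conservation laws are nontrivial. Their characteristics are analytic for $m,n>0$, so they do not vanish identically on any open set.

Let $Q_k$ be the symmetry corresponding to $h_{k+1}$, and $P_N$ the one corresponding to $\kappa_{N-3}$. They are nonzero, do not depend explicitly on $x,t$, and commute with $(u,-v)$. They are homogeneous of degrees $2k+1$ and $1-2N/3$, and $Q_k$ is polynomial.

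The degree determines the leading term. Indeed, consider a nonzero homogeneous symmetry independent of $t$. If it has $t$-order $k\geq1$, it has degree $2k+1$ by Proposition \ref{P1}. Otherwise, by Proposition \ref{P2}, it is either a combination of $Q_0$ and the $T_s$, of degree $1$, or it lies in $\G$ and has degree $1-2N/3$, where $N-2$ is its order. Hence $P_N\in\G$ has order $N-2$, and $Q_k$ has $t$-order $k$. After multiplication by constants, they have the form stated in Theorem \ref{T2}, with $\p_k\Phi=I_k$ for $Q_k$.

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}

Let $Q$ be a symmetry of $t$-order $k\geq2$, with $\p_k\Phi=f(t)I_k$. Then $Q-fQ_k$ has $t$-order at most $k-1$, and $\Li(Q-fQ_k)=-\dot fM_k$, where $M_k$ denotes the momenta of $Q_k$. Lemma \ref{L4} gives $\p_{k-1}M_k=K_yI_k$, and then
\[
[W,\tilde F]-\dot fWI_k\in\im D_x
\]
for some matrix $\tilde F$ over $\K$. By Lemma \ref{L3}, $[w,\tilde F]=\dot fwI_k$ for all $w\in\w$. Since $I\in\w$, we get $\dot f=0$.

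So, by subtracting constant multiples of the $Q_k$, we reduce any symmetry to $t$-order at most $1$. Proposition \ref{P2} reduces it further to a symmetry in $\G$. By the same proposition, subtracting a constant multiple of some $P_N$ then lowers the order, and the process ends at zero. The generators are linearly independent because of their leading terms. This proves that they form a basis.

We turn to the brackets. For a symmetry $R$ of degree $d$ that is independent of $t$, one has $\{Z,R\}=(d-1)R$. For $R=P_N$ or $R=Q_k$ with $k\geq1$, the corresponding eigenspace of $Z$ is spanned by $R$. It is thus a one-dimensional module over $\mathfrak{sl}(2,\R)$, so $\{T_s,R\}=0$. Clearly also $\{T_s,Q_0\}=0$.

Let $R,\tilde R$ be members of the two hierarchies other than $Q_0$, and let $\tilde h$ be the density of $\tilde R$. Their bracket is an eigenvector of $Z$ with nonzero eigenvalue, or zero. So it is zero or a constant multiple $c$ of a member with some density $h$. In the latter case, $R(\tilde h)-ch\in\im D_x$. On a solution (\ref{tw}) we have $R=(c_1u,c_2v)$ with constants $c_1,c_2$, and the linearised system gives $c_1+c_2=0$. Hence $R(\tilde h)=c_1Q_0(\tilde h)=0$ there. Lemma \ref{L7} now gives $c=0$, which completes the proof of Theorem \ref{T2}.

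The $Q_k$ and $P_N$ are variational by construction. The $T_s$ are variational because $T_s(L)=D_x(sL)$, which follows from (\ref{int}) and the identity $\theta(D_x)(sD_x-s')=(sD_x+2s')\theta(D_x)$.

It remains to exclude $Z$. If $Z$ coincided on solutions with a variational symmetry, then $\{Z,Q_0\}=0$ would imply that $Z$ maps the conservation law of $Q_0$ to a trivial one. That conservation law has density $h_1=-nu$. But
\[
Z(h_1)=2h_1+2tD_th_1
\]
equals $2h_1$ modulo $\im D_x$, and $h_1$ is nontrivial by Lemma \ref{L7}. This proves Theorem \ref{T3} for $b=2$. $\square$

\section{Discussion}\label{dis}

For $b\neq2$, the symmetries and conservation laws found at low order in \cite{CF} are all the local ones. The case $b=1$ shows that an integrable reduction says little about the full system. Its reduction $u=v$ is the CH equation, yet the system has only three symmetries and one conservation law.

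The value $b=2$ is singled out in both characteristic directions. In $t$, the obstruction is (\ref{sec}): for $b=2$ the entries of $W$ are conserved densities, and for other $b$ some entry is not. In $x$, the obstruction for $b\neq-1$ is Lemma \ref{L5}: for $b\neq 2$ there is no analogue of the density $(mn)^{1/3}$ transported with velocity $A$.

For the Geng-Xue system, the orders of the $P_N$ are those of the Boussinesq hierarchy, as the reciprocal transformation in \cite{LL2} suggests. The existence of infinitely many conserved quantities was known. What Theorems \ref{T2} and \ref{T3} add is that both hierarchies are local at every order, with explicit leading terms, and that nothing else occurs. In particular, there is no local master symmetry that shifts either hierarchy, and $Z$ accounts for all explicit dependence on $t$. Our results concern local objects only, and the nonlocal symmetries of (\ref{sys}) are not classified here.

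\end{document}
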